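\documentclass[a4paper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{thm*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Components containing Anosov representations\\
of orbifold groups in $\SL(3,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be the fundamental group of a closed hyperbolic
$2$-orbifold, which may be non-orientable and may have cone points,
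mirrors and corners. We determine the connected components of
$\Hom(\Gamma,\SL(3,\R))$ which contain Anosov representations. Besides
the Hitchin component, they are the components of the lifts of the
Fuchsian representation to $\SL^\pm(2,\R)\subset\SL(3,\R)$. When such
lifts exist, they lie in exactly $\max(1,2^{b-1})$ components, where $b$
is the number of boundary circles of the underlying surface. The proof
uses a square root of the canonical bundle, obtained by integrating the
limit curve, and Morse theory on a moduli space of equivariant Higgs
bundles.
\end{abstract}

\section{Introduction}

Let $\Gamma\subset\PGL(2,\R)$ be a discrete cocompact group of
isometries of the hyperbolic plane $\HH$, and let $G=\SL(3,\R)$. The
quotient $O=\HH/\Gamma$ is a closed orbifold. Its underlying space $|O|$
is a compact surface, whose boundary consists of the mirrors and corners
of $O$. The Anosov representations form an open subset of
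\[
  \Hom(\Gamma,G),
\]
and we are concerned with finding the connected components which this
subset meets. One of them is the Hitchin component, which contains the
composition of $\Gamma\subset\PGL(2,\R)$ with the irreducible
representation in $G$ (see Labourie \cite{Lab}, Choi and Goldman
\cite{CG}, and Alessandrini, Lee and Schaffhauser \cite{ALS}).

Anosov representations of surface groups outside the Hitchin component
were found by Barbot \cite{Bar}. The problem has since been solved for
two families of groups. Lee, Lee and Stecker \cite{LLS} treated triangle
reflection groups, for which they described the whole set of Anosov
representations. For closed orientable surfaces, Kassel and Nolte
\cite{KN}, Faraco and Rungi \cite{FR}, and Brum, Carvajales and Potrie
(see \cite[\S1.1]{KN}) showed independently that only the components of
Hitchin and Barbot occur. Kassel and Nolte obtain this from a formula for
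characteristic classes, and in \cite[\S1.6]{KN} they single out
non-orientable surfaces and orbifolds as the cases to be understood next.

To describe the answer, let $\SL^\pm(2,\R)$ be the group of real
$2\times2$ matrices of determinant $\pm1$. By a \emph{lift} we mean a
homomorphism $j\colon\Gamma\to\SL^\pm(2,\R)$ covering the inclusion of
$\Gamma$ in $\PGL(2,\R)$. Each lift gives an Anosov representation
\[
  \beta_j=j\oplus\det j\colon\Gamma\to G,
\]
which we call a \emph{Barbot representation}. Let $b$ be the number of
boundary circles of $|O|$.

\begin{thm*}
An Anosov representation $\Gamma\to\SL(3,\R)$ is either Hitchin or lies
in the connected component of a Barbot representation. The number of
non-Hitchin components which contain Anosov representations is
\[
\begin{cases}
 2^{b-1} & \text{if all cone points and corners have odd order and $b>0$,}\\
 1 & \text{if all cone points have odd order, $b=0$ and $\chi(|O|)$ is even,}\\
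 0 & \text{otherwise.}
\end{cases}
\]
\end{thm*}

For example, every Anosov representation of the group of a
non-orientable surface of odd Euler characteristic is Hitchin, while for
even Euler characteristic exactly one more component occurs. For
orbifolds with mirrors, the number of components can be arbitrarily
large. The theorem concerns paths in $\Hom(\Gamma,G)$. We do not address
Barbot's question of whether the paths can be chosen to consist of Anosov
representations.

The first step of the proof is topological. The limit curve of a
non-Hitchin Anosov representation singles out a lift $j$. The plane
bundle defined by $j$ is a square root of the canonical bundle, and the
first Fourier coefficients of the limit curve embed it in the flat
bundle of the representation. This determines the flat bundle as an
equivariant topological bundle.

For a closed orientable surface one could now appeal to Hitchin's count
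of components \cite{Hit92}. For a general $\Gamma$ we use his method
instead, and study the local minima of the $L^2$-norm of the Higgs field.
In the topological types at hand there are two kinds of minima:
representations in $\SO(3)$, and certain exceptional points. We show that
the former lie in a single component. We then show that the components
of the latter contain no non-Hitchin Anosov representations, by
deforming along an ideal triangulation.

Section~\ref{sec:basics} collects the results we need on orbifold
groups, Anosov representations and Higgs bundles. In
Section~\ref{sec:types} we find and count the topological types. The
local minima are determined in Section~\ref{sec:minima}, and the theorem
is proved in Section~\ref{sec:components}.

\section{Representations and Higgs bundles}\label{sec:basics}

\subsection{Orbifold groups}\label{sec:groups}

We use the standard presentation of $\Gamma$ (see Macbeath \cite{Mac}).
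The generators are a rotation $x_k$ of order $p_k$ for each cone point;
an element $e_i$ and reflections $c_{i0},\dots,c_{is_i}$ for each
$1\le i\le b$; and either pairs $a_k,a_k'$ or elements $d_k$, according
as $|O|$ is orientable or not. Only the $c_{il}$ and $d_k$ reverse
orientation. The relations are
\begin{gather}
 x_k^{p_k}=c_{il}^2=(c_{i,l-1}c_{il})^{q_{il}}=1,\qquad
 e_i^{-1}c_{i0}e_i=c_{is_i},\label{eq:short}\\
 \textstyle\prod x_k\prod e_i\prod[a_k,a_k']=1
 \quad\text{or}\quad\prod x_k\prod e_i\prod d_k^2=1.\label{eq:long}
\end{gather}
Here $c_{i0},\dots,c_{is_i}$ are the reflections in consecutive sides of
a chamber, that is, of a component of the complement of the mirrors in
$\HH$. These sides meet at angles $\pi/q_{il}$, where the $q_{il}$ are
the orders of the corners. The element $e_i$ preserves the chamber and
takes the last side to the first.

Let $\Gamma^+$ be the orientation-preserving subgroup of $\Gamma$. We
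write $h$ for the genus of $\HH/\Gamma^+$ and $n$ for its number of cone
points. If $h=0$, then $n\ge3$.

A representation $\rho\colon\Gamma\to\mathrm{GL}(d,\R)$ makes
$V_\rho=\HH\times\R^d$ into a $\Gamma$-equivariant vector bundle. The
isomorphism class of this bundle is the \emph{topological type} of
$\rho$. It is constant on connected components of the space of
representations, and it determines the conjugacy class of $\rho(\gamma)$
for each $\gamma$ of finite order.

\subsection{Anosov representations}\label{sec:anosov}

A representation $\rho\colon\Gamma\to G$ is \emph{Anosov} if the ratio
of the first two singular values of $\rho(\gamma)$ grows exponentially
with the word length of $\gamma$. Barbot representations clearly have
this property. An Anosov representation is discrete and faithful, and
there are continuous equivariant maps
\[
 \xi\colon\R\PP^1\to\PP(\R^3),\qquad
 \xi^*\colon\R\PP^1\to\PP(\R^{3*})
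\]
such that $\xi^*(y)$ vanishes on $\xi(x)$ if and only if $x=y$. If
$\gamma$ has infinite order, then the three eigenvalues of $\rho(\gamma)$
have distinct moduli. Moreover, $\xi$ and $\xi^*$ take the attracting
fixed point of $\gamma$ to the attracting fixed points of $\rho(\gamma)$.
For these facts see \cite{Lab,GW,BPS}.

\subsection{Higgs bundles and Morse theory}\label{sec:higgs}

Let $\M(\Gamma)$ be the space of conjugacy classes of reductive
representations of $\Gamma$ in $G$. Since $G$ is connected,
semisimplification identifies the components of $\Hom(\Gamma,G)$ with
those of $\M(\Gamma)$.

Choose a torsion-free subgroup $\Pi\subset\Gamma^+$ which is normal and
of finite index in $\Gamma$. Then $X=\HH/\Pi$ is a closed Riemann
surface, with canonical bundle $K$, acted on by $F=\Gamma/\Pi$. We put
$F^+=\Gamma^+/\Pi$.

A $G$-Higgs bundle on $X$ is a pair $(E,\Phi)$, where $E$ is a
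holomorphic vector bundle with structure group $\SO(3,\C)$ and
$\Phi\colon E\to E\otimes K$ is holomorphic, symmetric and traceless. It
is \emph{equivariant} if the action of $F$ is lifted to $E$ so as to
preserve these data, with the elements outside $F^+$ acting antilinearly.
Non-abelian Hodge theory gives a homeomorphism between $\M(\Gamma)$ and
the moduli space of polystable equivariant $G$-Higgs bundles
\cite[\S3]{ALS}, by means of $F$-invariant harmonic metrics. We call
$(E,\Phi)$ \emph{stable} if all its non-zero proper $\Phi$-invariant
subbundles have negative degree. In this case the representation is
irreducible over $\C$, even on $\Pi$, and has trivial centralizer in $G$.

We need the following properties of the function $f=\lVert\Phi\rVert^2$,
due to Hitchin \cite{Hit87}, \cite[\S8]{Hit92}.

\begin{enumerate}
\item[(a)] The function $f$ is proper on $\M(\Pi)$. The restriction map
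$\M(\Gamma)\to\M(\Pi)$ is proper, so $f$ attains a minimum on every
component of $\M(\Gamma)$. Its zeros are the representations in $\SO(3)$.

\item[(b)] The function $t\mapsto f(E,t\Phi)$ is strictly increasing for
$t>0$, unless $(E,\Phi)$ is a fixed point of the scaling action on
$\M(\Pi)$. Real scaling preserves equivariance, so a local minimum on
$\M(\Gamma)$ is such a fixed point.

\item[(c)] At a fixed point with $\Phi\ne0$ there is a holomorphic
splitting
\begin{equation}\label{eq:split}
  E=L\oplus\mathcal O\oplus L^{-1},
\end{equation}
orthogonal for the harmonic metric, with $L$ isotropic. The summands have
weights $-m,0,m$, and $\Phi$ raises weights by one. Thus $m=1$ or
$m=\frac12$.

\item[(d)] A stable fixed point is a smooth critical point of $f$ on
$\M(\Pi)$. The negative eigenspace of the Hessian there is the first
hypercohomology of
\[
 \bigoplus_{k>0}\mathfrak{so}(E)_k\xrightarrow{\ \mathrm{ad}\,\Phi\ }
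 \bigoplus_{k>0}(S^2_0E)_{k+1}\otimes K,
\]
where the subscripts $k$ and $k+1$ denote weights.
\end{enumerate}

In (c), the subbundle $L^{-1}$ is generated by the image of the last
non-zero power of $\Phi$. Hence it is $F$-invariant, and so is the
splitting. It is also $\Phi$-invariant without an invariant complement,
so polystability gives $\deg L>0$.

Finally, suppose that $F$ acts on a complex vector space $W$, linearly on
$F^+$ and antilinearly elsewhere. Then $W^F$ is either $W^{F^+}$ or a real
form of it. To find a non-zero invariant vector it is therefore enough to
consider $F^+$.

\section{Topological types}\label{sec:types}

We call an Anosov representation \emph{even} if $\xi$ is null-homotopic,
and \emph{odd} otherwise. Barbot representations are odd. For surface
groups, the first assertion below goes back to Barbot \cite{Bar}, and for
orientable surfaces the second recovers the theorem of \cite{KN,FR}.

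\begin{prop}\label{prop:type}
Let $\rho\colon\Gamma\to G$ be Anosov. If $\rho$ is even, then it is
Hitchin. If $\rho$ is odd, then there is a lift $j$ such that $\rho$ and
$\beta_j$ have the same topological type.
\end{prop}

\begin{proof}
Let $S$ be the circle of rays in $\R^2$. As $S$ is the double cover of
$\R\PP^1$, the maps $\xi$ and $\xi^*$ lift to continuous maps $v$ and
$v^*$ from $S$ to the spheres of rays in $\R^3$ and $\R^{3*}$. The set of
pairs $(y,x)$ with $\det(y,x)>0$ is connected, and the pairing
$\langle v^*(y),v(x)\rangle$ does not vanish on it. Choose the sign of
$v^*$ so that the pairing is positive there. Since this set is invariant
under $(y,x)\mapsto(-y,-x)$, we have $v(-x)=\epsilon v(x)$ and
$v^*(-y)=\epsilon v^*(y)$ with the same sign $\epsilon$. This sign is $1$
exactly when $\rho$ is even.

Suppose that $\epsilon=1$. The vectors on which all $v^*(y)$ are positive
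form an open convex cone. It contains the sum of any two non-zero vectors
from distinct rays $v(x)$, so it is non-empty. The injective
null-homotopic curve $\xi^*$ cannot lie in a projective line, so the
closure of the cone contains no line. Hence $\rho(\Pi)$ preserves a
properly convex domain, and $\rho|_\Pi$ is the holonomy of a convex
projective structure on a closed surface. It is Hitchin by \cite{CG}.
A representation of $\Gamma$ is Hitchin if its restriction to $\Pi$ is
\cite[\S2]{ALS}, so $\rho$ is Hitchin.

Suppose now that $\epsilon=-1$. Then, for all $x$ and $y$,
\begin{equation}\label{eq:sign}
  \sgn\langle v^*(y),v(x)\rangle=\sgn\det(y,x).
\end{equation}
Of the two matrices in $\SL^\pm(2,\R)$ lying over $\gamma\in\Gamma$,
exactly one, say $j(\gamma)$, satisfies
\begin{equation}\label{eq:lift}
  \rho(\gamma)v(x)=v(j(\gamma)x)\quad\text{for all }x\in S.
\end{equation}
By uniqueness, $j$ is a homomorphism.

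Identify each $z\in\HH$ with an inner product $(\ ,\ )_z$ on $\R^2$ of
determinant one, and let $S_z$ be its unit circle. Choose a
$\Gamma$-invariant metric on $V_\rho$, and let $v_z(x)$ be the vector in
the ray $v(x)$ which has length one at $z$. Integrating with respect to
arc length, define
\[
 \iota_z\colon\R^2\to\R^3,\qquad
 \iota_z(w)=\int_{S_z}(w,x)_z\,v_z(x)\,dx .
\]
By \eqref{eq:lift} this is an equivariant bundle map
$\iota\colon V_j\to V_\rho$.

Given $w\ne0$, choose $y$ such that $\det(y,\cdot)=(w,\cdot)_z$. By
\eqref{eq:sign}, a covector in the ray $v^*(y)$ is positive on the
integrand except at two points. Thus $\iota_z(w)\neq0$, and $V_j$ is a
subbundle of $V_\rho$. Since $\det\rho=1$, its orthogonal complement is
isomorphic to $V_{\det j}$.
\end{proof}

\begin{prop}\label{prop:lifts}
A lift exists if and only if all cone points and corners have odd order,
and either $b>0$ or $\chi(|O|)$ is even.
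\end{prop}

\begin{proof}
Both matrices over a rotation of order two have order four. So the
orders must be odd, and we assume that they are.

Let $b>0$. Lift each $x_k$ to the matrix of odd order over it. Orient the
mirror of $c_{il}$ as part of the boundary of the chamber. Lift $c_{il}$
to the involution $\hat c_{il}$ whose $+1$-eigenline is the forward
endpoint of the mirror. The last relation of \eqref{eq:short} then holds
for either choice of matrix over $e_i$.

At a corner of order $q$ the boundary turns through $\pi-\pi/q$, which is
a multiple of $2\pi/q$. Hence the lifts $\hat c,\hat c'$ of the two
reflections satisfy $\hat c'=r\hat cr^{-1}$, where $r$ lies over a
rotation about the corner and $r^q=1$. As $\hat cr\hat c=r^{-1}$, we get
$(\hat c'\hat c)^q=r^{2q}=1$. Lift the remaining generators arbitrarily.
Relation \eqref{eq:long} holds up to sign, and the sign can be corrected
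by changing the matrix over $e_1$.

Let $b=0$. The obstruction to lifting is the reduction modulo $2$ of the
Euler class of the action on $\R\PP^1$. This class has coefficients in
$\Z$ twisted by orientation. All isotropy groups have odd order, so after
inverting the odd integers it lies in $\Z_{(2)}$, the twisted second
cohomology of $|O|$. Up to sign it equals
\[
  \chi(O)=\chi(|O|)-\sum(1-1/p_k),
\]
which is congruent to $\chi(|O|)$ modulo $2$.
\end{proof}

\begin{prop}\label{prop:count}
If a lift exists, then the Barbot representations have exactly
$\max(1,2^{b-1})$ topological types.
\end{prop}

\begin{proof}
Fix a lift $j$. The lifts are the $uj$ with
$u\in\Hom(\Gamma,\{\pm1\})$. Every $u$ is trivial on rotations, as these
have odd order. The presentation then shows that the possible values of
$(u(e_1),\dots,u(e_b))$ are the sign vectors with product $1$. So it
suffices to prove that $\beta_j$ and $\beta_{uj}$ have the same type if
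and only if all $u(e_i)=1$.

Consecutive reflections $c_{il}$ are conjugate by rotations. Multiplying
$e_i$ by these rotations, we obtain $t_i\in\Gamma^+$ which commutes with
$c_{i0}$ and satisfies $u(t_i)=u(e_i)$ for all $u$. The matrix $j(t_i)$
acts on the two eigenlines of $j(c_{i0})$ by scalars of the same sign
$\epsilon_i(j)$. Over the mirror of $c_{i0}$, the vectors of
$V_{\beta_j}$ fixed by $c_{i0}$ form a line bundle, and $\epsilon_i(j)$
records whether $t_i$ preserves its orientation. Thus $\epsilon_i(j)$
depends only on the type of $\beta_j$. Since
$\epsilon_i(uj)=u(e_i)\epsilon_i(j)$, the condition is necessary.

Conversely, suppose that all $u(e_i)=1$, and let
$\omega\colon\Gamma\to\{\pm1\}$ be the orientation character. Let each
generator $\gamma$ act on $\R$ by
$s\mapsto\omega(\gamma)s+\theta(\gamma)$, where
$\theta(\gamma)\in\{0,1\}$ and $u(\gamma)=(-1)^{\theta(\gamma)}$. Then
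the $x_k$ and $e_i$ act trivially, the $a_k,a_k'$ act by translations,
and the $d_k$ and $c_{il}$ act by reflections, the latter independently
of $l$. All relations hold, so $\Gamma$ acts on $\R$.

By averaging over stabilizers and using a partition of unity, choose a
continuous equivariant function $g\colon\HH\to\R$. Rotation of
$(\R^2,(\ ,\ )_z)$ through the angle $\pi g(z)$ defines an isomorphism
$V_j\to V_{uj}$. As $\det(uj)=\det j$, the types of $\beta_j$ and
$\beta_{uj}$ agree.
\end{proof}

\section{Minima of $f$}\label{sec:minima}

In this section we consider representations with the topological type
of a Barbot representation. They take a rotation of $\HH$ through
$2\pi/p$ to a matrix with eigenvalues
\begin{equation}\label{eq:weights}
  1,\quad\zeta_p,\quad\zeta_p^{-1},\qquad\text{where }
  \zeta_p=\exp\Bigl(2\pi i\,\frac{p-1}{2p}\Bigr).
\end{equation}
In the splitting \eqref{eq:split}, the group $F^+$ acts trivially on
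$\mathcal O$, because it preserves the determinant of $E$. The rotation
therefore acts on the fibre of $L$ over its fixed point by
$\zeta_p^{\pm1}$.

Write $p(x)$ for the order of the stabilizer of $x\in X$ in $F^+$, and put
\[
  D_0=\sum_{p(x)>1}\frac{p(x)-3}{2}\,x .
\]
We call a fixed point \emph{exceptional} if $m=1$ and the component
$\phi\colon L\to K$ of $\Phi$ has divisor $D_0$.

\begin{prop}\label{prop:minima}
A local minimum of $f$ on $\M(\Gamma)$ with the topological type of a
Barbot representation either has $\Phi=0$ or is exceptional. There are no
exceptional points if $(h,n)=(0,3)$.
\end{prop}

\begin{proof}
Suppose that $\Phi\ne0$. By (b) and (c) there are two cases.

\emph{Case 1: $m=\frac12$.} The only component of $\Phi$ maps $L$ to
$L^{-1}K$. This point is reducible, and we deform it by an extension
class, following the treatment of reducible critical points in
\cite{Hit92} and \cite[\S4]{Got}.

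The invariant sections of $L^{-1}$ form a line bundle on $X/F^+$ of degree
$-\deg L/|F^+|-\sum w_k$. Here there is one term $w_k$ for each of the $n$
cone points, and by \eqref{eq:weights} it has the form
$(p\pm1)/2p\ge\frac13$. This degree is negative, so Riemann--Roch gives
\[
  \dim H^1(X,L^{-1})^{F^+}=h-1+\frac{\deg L}{|F^+|}+\sum w_k .
\]
The right-hand side is positive, since $n\ge3$ when $h=0$. The positive
weight subbundle of $\mathfrak{so}(E)$ is $F^+$-equivariantly isomorphic
to $L^{-1}$. Hence there is an $F$-invariant $(0,1)$-form $\eta$ with
values in this subbundle and with non-zero cohomology class.

As $[\eta,\Phi]=0$, the pairs $(\dbar_E+s\eta,\Phi)$ are equivariant
Higgs bundles for all real $s$. For $s\ne0$ they are stable. Indeed, an
invariant line subbundle lies in $\ker\Phi$, which is a non-split
extension of $\mathcal O$ by $L^{-1}$, so its degree is negative. The
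case of an invariant plane follows by taking its orthogonal complement
for the quadratic form.

The gauge transformation $\mathrm{diag}(s^{-1},1,s)$ gives an isomorphism
\[
  (\dbar_E+\eta,\,s^{-2}\Phi)\cong(\dbar_E+s\eta,\,\Phi).
\]
Thus for $s>0$ our family is a scaling orbit. It is not constant, since
its limit as $s\to0$ is not stable. By (b), $f$ increases strictly as $s$
decreases to $0$, so the point is not a local minimum.

\emph{Case 2: $m=1$.} The only non-zero proper invariant subbundles are
$L^{-1}$ and $\mathcal O\oplus L^{-1}$, so the point is stable. Since
centralizers are trivial, every nearby $F$-fixed point of $\M(\Pi)$
extends uniquely to $\Gamma$, and the extension varies continuously. At a
local minimum, therefore, the negative eigenspace in (d) contains no
non-zero invariant vector.

Let $D$ be the divisor of $\phi$, so that $L\cong K(-D)$. The complex in
(d) is the map $L^{-1}\to L^{-2}K$ given by a non-zero multiple of $\phi$.
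Its first hypercohomology is
\[
  H^0\bigl(D,K^{-1}(2D)|_D\bigr).
\]
Let $x$ have multiplicity $d$ in $D$, put $p=p(x)$, and take a coordinate
$z$ at $x$ in which the stabilizer in $F^+$ acts linearly. The
contribution of $x$ is spanned by the $z^{-k}\partial_z$ with
$d<k\le2d$. Such a vector is invariant under the stabilizer when $p$
divides $k+1$. Hence the interval $[d+2,2d+1]$ contains no multiple
of $p$.

If $p=1$ this forces $d=0$. If $p>1$, equivariance of $\phi$ and
\eqref{eq:weights} give $d+1\equiv\pm(p-1)/2 \pmod p$. The interval
contains $d$ integers, so $d<p$, and thus $d$ is $(p-3)/2$ or $(p-1)/2$.
The second value gives $2d+1=p$ and is excluded. Therefore $D=D_0$.

Finally, at an exceptional point
\[
  \frac{\deg L}{|F^+|}=2h-2+\sum\frac{p+1}{2p},
\]
where the sum is over the cone points of $\HH/\Gamma^+$. For
$(h,n)=(0,3)$ this equals $\frac12(\sum\frac1p-1)<0$, contradicting
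$\deg L>0$.
\end{proof}

The components of the exceptional points are described by a version of
the construction of the Hitchin section \cite{Hit92}.

\begin{prop}\label{prop:exceptional}
The component of $\M(\Gamma^+)$ which contains the restriction of an
exceptional point consists of irreducible representations.
\end{prop}

\begin{proof}
Keep $E$ and $\phi$ fixed, and let
$B=H^0(LK)^{F^+}\oplus H^0(L^2K)^{F^+}$. For $(q_2,q_3)\in B$ put
\[
 \Phi(q_2,q_3)=
 \begin{pmatrix}0&q_2&q_3\\ \phi&0&q_2\\ 0&\phi&0\end{pmatrix}.
\]
The field $t\Phi(q_2,q_3)$ is gauge equivalent to $\Phi(t^2q_2,t^3q_3)$.
Stability is open and invariant under scaling, so all these Higgs bundles
are stable. We obtain a continuous map $\sigma\colon B\to\M(\Gamma^+)$.

At a point with $p(x)=p>1$, an invariant quadratic differential vanishes
to order at least $p-2$, and an invariant cubic differential to order at
least $p-3$. They are therefore divisible by $\phi$ and $\phi^2$,
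respectively. It follows that
\[
 (q_2,q_3)\mapsto(\tr\Phi^2,\tr\Phi^3)=(4\phi q_2,\,3\phi^2q_3)
\]
is an isomorphism from $B$ to $H^0(K^2)^{F^+}\oplus H^0(K^3)^{F^+}$.
These traces are continuous on $\M(\Gamma^+)$, so $\sigma$ is injective
with closed image. Moreover,
\[
 \dim_\R B=2(3h-3+n)+2(5h-5+2n)=16(h-1)+6n.
\]

Near the image of $\sigma$, the space $\M(\Gamma^+)$ is a manifold with
tangent space $H^1(\Gamma^+,\mathfrak{sl}_3\R)$. The conjugacy classes
\eqref{eq:weights} have dimension $6$, so this tangent space has
dimension $8(2h-2)+6n$. By invariance of domain the image of $\sigma$ is
open. Hence it is a connected component.
\end{proof}

\section{Connected components}\label{sec:components}

\subsection{Deformation to a reducible representation}

To exclude the exceptional points we use configurations of flags on a
spiralling triangulation, in the manner of Fock and Goncharov \cite{FG}
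and Bonahon and Dreyer \cite{BD}. The configurations of a Barbot
representation are not generic in their sense, so we work directly with
the pairings of vectors and covectors.

\begin{prop}\label{prop:reducible}
Let $\rho\colon\Gamma\to G$ be an odd Anosov representation, and suppose
that $(h,n)\ne(0,3)$. Then $\rho|_{\Gamma^+}$ can be joined by a path in
$\Hom(\Gamma^+,G)$ to a representation which preserves a line.
\end{prop}

\begin{proof}
Let $\Gamma^+$ act on $\R^2$ by the lift in \eqref{eq:lift}. Then $v$ is
equivariant, and by \eqref{eq:sign} so is $v^*$.

The orbifold $\HH/\Gamma^+$ has no cone point of order two, and it is not
a sphere with three cone points. It therefore contains a simple closed
geodesic missing the cone points, represented by some
$\gamma\in\Gamma^+$. Cutting along it gives one or two pieces, and
presents $\Gamma^+$ as an HNN extension or an amalgam over
$\langle\gamma\rangle$. We first deform $\rho$ on the group $\Lambda$ of
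a piece.

\emph{The tiles.} Regard the boundary circles of the piece as punctures.
Cut it along ideal arcs into triangles and monogons, each monogon
containing one cone point. The universal cover is then tiled by ideal
triangles with trivial stabilizer and by ideal $p$-gons with stabilizer
$\Z/p$. The dual graph is a tree.

Each vertex corresponds to a boundary geodesic, and hence to a conjugate
of $\gamma$ in $\Lambda$. We identify the vertex with the attracting line
of this conjugate in $\R^2$. Distinct vertices give distinct lines. Let
$C$ be the set of non-zero vectors in these lines.

\emph{The pairings.} Let $\lambda$ be the eigenvalue of $j(\gamma)$ with
$|\lambda|>1$. By equivariance of $v$ and $v^*$, the eigenvalues of
$\rho(\gamma)$, in order of decreasing modulus, have the form
\begin{equation}\label{eq:eigen}
 \sgn(\lambda)|\lambda|^{\mu},\quad|\lambda|^{\nu-\mu},\quad
 \sgn(\lambda)|\lambda|^{-\nu},\qquad
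 \text{with } 2\mu>\nu,\ 2\nu>\mu .
\end{equation}
Making one choice in each orbit of lines, we find equivariant families of
non-zero vectors $v_x\in v(x)$ and covectors $v_x^*\in v^*(x)$, for
$x\in C$, such that
\begin{equation}\label{eq:homog}
 v_{tx}=\sgn(t)|t|^\mu v_x,\qquad v^*_{tx}=\sgn(t)|t|^\nu v^*_x .
\end{equation}
For linearly independent $x,y\in C$ and $0\le s\le1$, put
\[
 k_s(y,x)=\sgn\det(y,x)\,
 |\langle v_y^*,v_x\rangle|^{1-s}\,|\det(y,x)|^s .
\]
This function is $\Lambda$-invariant. It is homogeneous in $x$ and $y$,
in the sense of \eqref{eq:homog}, with exponents $\mu_s=(1-s)\mu+s$ and
$\nu_s=(1-s)\nu+s$. By \eqref{eq:sign}, $k_0$ is the original pairing,
while $k_1$ is skew-symmetric.

On each tile we shall deform the vectors and covectors continuously, so
that $\langle v^*_x,v_x\rangle=0$ at every vertex and
$\langle v^*_y,v_x\rangle=k_s(y,x)$ along every edge. It is enough to
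treat one vector $x$ in each line, and to extend by \eqref{eq:homog} with
exponents $\mu_s,\nu_s$.

For an edge $(x,y)$ there is a unique basis $v_x,v_y,w$ of determinant
one with $w\in\ker v_x^*\cap\ker v_y^*$. Consequently $G$ acts simply
transitively on the configurations on an edge with given pairings.

On a triangle $(x,y,z)$, in this basis, the conditions say that
\begin{gather*}
 v_z=\Bigl(\frac{k_s(y,z)}{k_s(y,x)},\frac{k_s(x,z)}{k_s(x,y)},A\Bigr),
 \qquad v_z^*=\bigl(k_s(z,x),k_s(z,y),A'\bigr),\\
 AA'=\delta_s:=-\frac{k_s(z,x)k_s(y,z)}{k_s(y,x)}
 -\frac{k_s(z,y)k_s(x,z)}{k_s(x,y)} .
\end{gather*}

On a $p$-gon, let $r\in\Lambda$ be the rotation by one step. We keep the
configuration equivariant for $\rho(r)$. Write $\R^3=\C\oplus\R$, with
$\rho(r)$ acting by $(\zeta,1)$, where $\zeta\notin\R$. Since $v_x$ and
$v_{rx}$ are independent, we can choose the coordinate on $\C$ so that
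$v_x=(1,A)$. Write $v_x^*(w,t)=\re(cw)+A't$. The conditions become
\[
 \re\bigl(c(\zeta^{\pm1}-1)\bigr)=k_s(x,r^{\pm1}x),
\]
which determine $c$, together with
\[
 AA'=\delta_s:=\frac{k_s(x,rx)+k_s(x,r^{-1}x)}{2-2\re\zeta}.
\]

In both cases $\delta_s=(P^{1-s}-Q^{1-s})R^s$ for some positive numbers
$P,Q,R$. If $\delta_0\neq0$, multiply the initial values of $A$ and $A'$
by $(\delta_s/\delta_0)^{1/2}$. If $\delta_0=0$, then $\delta_s=0$ for all
$s$, and we multiply them by $1-s$. This gives the required deformation,
and at $s=1$ we have $A=A'=0$.

\emph{Gluing.} Carry this out on one tile in each $\Lambda$-orbit. Every
tile then has a configuration, defined up to $G$. By simple transitivity
on edges, these glue along the dual tree, uniquely up to $G$. Uniqueness
makes the result equivariant for a representation $\rho_s$ of $\Lambda$.
Normalizing continuously on one edge, we get a continuous path with
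$\rho_0=\rho|_\Lambda$.

Under $\rho_s$, each boundary conjugate of $\gamma$ has the eigenvalues
\eqref{eq:eigen} with exponents $\mu_s,\nu_s$. The inequalities in
\eqref{eq:eigen} persist, since they are convex and hold at $s=0$ and
$s=1$.

At $s=1$ the covectors on each tile have a common kernel, which is
determined by any edge of the tile. Hence all the $v_x^*$ have a common
kernel, and this line is invariant under $\rho_1(\Lambda)$. It lies in
$\ker v_x^*$ and is different from $\R v_x$. It is therefore the middle
eigenline of every boundary conjugate of $\gamma$.

The two sides of the cut now give two paths of matrices with the same
distinct real eigenvalues. Following their eigenvectors, we find a
continuous path in $G$ which conjugates one to the other and starts at
the original gluing element. This extends the $\rho_s$ to a path of
representations of $\Gamma^+$. At $s=1$ the gluing element matches the
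middle eigenlines, so the resulting representation preserves a line.
\end{proof}

\subsection{Representations in $\SO(3)$}

When $\Gamma\ne\Gamma^+$, the unstable bundles may have real codimension
one among the equivariant bundles. We cross them by means of Langton's
semistable reduction.

\begin{prop}\label{prop:compact}
Two representations $\Gamma\to\SO(3)$ with the same topological type can
be joined by a path in $\Hom(\Gamma,\SO(3))$.
\end{prop}

\begin{proof}
An isomorphism of the two equivariant bundles can be made smooth, then
isometric by polar decomposition, and orientation-preserving by a change
of sign. The representations are thus given by $F$-invariant flat
connections $A_0,A_1$ on one equivariant $\SO(3)$-bundle over $X$.

On the complexified vector bundle consider the holomorphic structures
\[
  \dbar_{A_0}+t(A_1-A_0)^{0,1},\qquad t\in\C .
\]
The isotropic lines form a holomorphic $\C\PP^1$-bundle
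$Y\to X\times\C$. The group $F$ acts on $Y$, and the elements outside
$F^+$ act antiholomorphically, covering $t\mapsto\bar t$. The ruled
surfaces $Y_0$ and $Y_1$ are semistable. The set of $t$ for which $Y_t$ is
unstable is analytic \cite{NS}, so it meets $[0,1]$ in a finite set.

At such a point $t_0$, the surface $Y_{t_0}$ has a unique section of
negative self-intersection. Blow up this curve in $Y$ and contract the
proper transform of $Y_{t_0}$ onto $X$. The operation is canonical, hence
$F$-equivariant, and it changes no other $Y_t$. If $Y$ is written near
$t_0$ as the projectivization of a rank two bundle, the operation is the
elementary modification along the maximal destabilizing subbundle. By
Langton's theorem \cite{Lan}, applied over the ring of convergent power
series in $t-t_0$, finitely many such modifications make $Y_{t_0}$
semistable.

We obtain an equivariant family which is semistable for all
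$t\in[0,1]$. Choose an invariant reduction of its structure group to
$\SO(3)$ over $X\times[0,1]$, equal to the original one at both ends.
This gives a path of invariant semistable connections between connections
equivalent to $A_0$ and $A_1$.

The Yang--Mills flow retracts the semistable connections continuously
onto the flat ones \cite{Das,Rad}. It commutes with $F$, which acts on $X$
by isometries. It therefore turns our path into a path of invariant flat
connections. Since $\SO(3)$ is connected, the result follows by taking
holonomy.
\end{proof}

\subsection{Proof of the theorem}

Let $\rho$ be an Anosov representation which is not Hitchin. By
Proposition~\ref{prop:type} it is odd, and it has the topological type of
some $\beta_j$. Consider a minimum of $f$ on its component of
$\M(\Gamma)$.

Suppose that this minimum is exceptional. Then $(h,n)\ne(0,3)$ by
Proposition~\ref{prop:minima}. By Proposition~\ref{prop:exceptional}, the
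component of $\rho|_{\Gamma^+}$ contains only irreducible
representations, and this contradicts Proposition~\ref{prop:reducible}.
So, by Proposition~\ref{prop:minima}, the minimum has $\Phi=0$, and the
component of $\rho$ contains a representation in $\SO(3)$.

The same argument applies to the odd Anosov representation $\beta_j$. The
two representations in $\SO(3)$ have the same topological type, so
Proposition~\ref{prop:compact} shows that $\rho$ and $\beta_j$ lie in the
same component.

This argument also shows that two Barbot representations lie in the same
component if and only if they have the same topological type. None of
them is Hitchin, since Hitchin representations are irreducible. The
number of components is now given by Propositions~\ref{prop:lifts}
and~\ref{prop:count}. \qed

\begin{thebibliography}{99}

\bibitem{ALS} D. Alessandrini, G.-S. Lee and F. Schaffhauser,
\emph{Hitchin components for orbifolds}, J. Eur. Math. Soc. \textbf{25}
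(2023), 1285--1347.

\bibitem{Bar} T. Barbot, \emph{Three-dimensional Anosov flag manifolds},
Geom. Topol. \textbf{14} (2010), 153--191.

\bibitem{BPS} J. Bochi, R. Potrie and A. Sambarino, \emph{Anosov
representations and dominated splittings}, J. Eur. Math. Soc. \textbf{21}
(2019), 3343--3414.

\bibitem{BD} F. Bonahon and G. Dreyer, \emph{Parameterizing Hitchin
components}, Duke Math. J. \textbf{163} (2014), 2935--2975.

\bibitem{CG} S. Choi and W. M. Goldman, \emph{The deformation spaces of
convex $\R\PP^2$-structures on $2$-orbifolds}, Amer. J. Math.
\textbf{127} (2005), 1019--1102.

\bibitem{Das} G. D. Daskalopoulos, \emph{The topology of the space of
stable bundles on a compact Riemann surface}, J. Differential Geom.
\textbf{36} (1992), 699--746.

\bibitem{FR} G. Faraco and N. Rungi, \emph{Branched real projective
structures on surfaces, cyclic Higgs bundles and Anosov representations},
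arXiv:2611.12101.

\bibitem{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local
systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103}
(2006), 1--211.

\bibitem{Got} P. B. Gothen, \emph{Components of spaces of representations
and stable triples}, Topology \textbf{40} (2001), 823--850.

\bibitem{GW} O. Guichard and A. Wienhard, \emph{Anosov representations:
domains of discontinuity and applications}, Invent. Math. \textbf{190}
(2012), 357--438.

\bibitem{Hit87} N. J. Hitchin, \emph{The self-duality equations on a
Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{Hit92} N. J. Hitchin, \emph{Lie groups and Teichm\"uller space},
Topology \textbf{31} (1992), 449--473.

\bibitem{KN} F. Kassel and A. Nolte, \emph{Topological aspects of Anosov
representations}, arXiv:2612.51195.

\bibitem{Lab} F. Labourie, \emph{Anosov flows, surface groups and curves
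in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem{Lan} S. G. Langton, \emph{Valuative criteria for families of
vector bundles on algebraic varieties}, Ann. of Math. \textbf{101}
(1975), 88--110.

\bibitem{LLS} G.-S. Lee, J. Lee and F. Stecker, \emph{Anosov triangle
reflection groups in $\SL(3,\R)$}, arXiv:2106.11349.

\bibitem{Mac} A. M. Macbeath, \emph{The classification of non-euclidean
plane crystallographic groups}, Canad. J. Math. \textbf{19} (1967),
1192--1205.

\bibitem{NS} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and
unitary vector bundles on a compact Riemann surface}, Ann. of Math.
\textbf{82} (1965), 540--567.

\bibitem{Rad} J. R{\aa}de, \emph{On the Yang--Mills heat equation in two
and three dimensions}, J. Reine Angew. Math. \textbf{431} (1992),
123--163.

\end{thebibliography}

\end{document}
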